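\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lip}{\mathrm{Lip}_0}

\begin{document}

\title[Optimal spectral gap]{\bf The optimal spectral gap bound for spherically symmetric log-concave probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spectral gap; Poincar\'e inequality; Log-concave probability measure; Sharp constant; Sturm-Liouville operator.}
\subjclass[2020]{60J60, 39B62, 34L15, 60E15.}

\begin{abstract}
We prove that the spectral gap of a spherically symmetric log-concave probability measure $\mu$ on $\R^n$ is at least $n^2/\big((n+1)\int\Vert x\Vert^2\mu(dx)\big)$, with equality only for the densities proportional to $e^{-a\Vert x\Vert}$. This gives the optimal form, in every dimension, of an estimate of Bobkov and of Bonnefont, Joulin and Ma. The inequality comes with a remainder term of optimal order. We also determine, uniformly over the class, the second term of the spectral gap in high dimension. Two extensions follow: a sharp weighted Poincar\'e inequality for sub-exponential laws, and a two-sided estimate for log-concave measures that are only spherically symmetric by blocks.
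\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $(\R^n,\Vert\cdot\Vert)$ with density proportional to $e^{-V}$ is reversible for the diffusion operator
\[
\LL_\mu f=\Delta f-\nabla V\cdot\nabla f .
\]
The spectral gap $\lambda_1(-\LL_\mu)$ is the exponential rate at which this diffusion forgets its initial state, and also the best constant in the Poincar\'e inequality for $\mu$; see \cite{BGL}. Linear test functions bound it from above by the inverse of the largest eigenvalue of the covariance matrix. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that for log-concave measures this bound is correct up to a universal factor. Proofs have appeared very recently, first for unconditional measures \cite{MZ} and then in general, see \cite{BKL}, which builds on a criterion of Song and Zhang, and \cite{BaKa}. Such a universal factor is at least $4$, because of the one-sided exponential law.

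Under spherical symmetry, that is when the potential has the form $V(\Vert x\Vert)$, the factor is much closer to $1$. Bobkov \cite{bobkov} obtained the value $13$, and Bonnefont, Joulin and Ma reduced it to $n/(n-1)$. Throughout the paper log-concave measures are assumed to have a density, and we write
\[
m_j:=\int_{\R^n}\Vert x\Vert^j\,\mu(dx).
\]

\begin{thm}[Bonnefont-Joulin-Ma \cite{BJM}]\label{theo:BJM}
If $\mu$ is a spherically symmetric log-concave probability measure on $\R^n$, $n\ge2$, then
\[
\frac{n-1}{m_2}\le\lambda_1(-\LL_\mu)\le\frac{n}{m_2}.
\]
\end{thm}

This is the estimate used in later work on radial measures and their perturbations \cite{CGW,BO,BJ}, and to our knowledge it has not been improved. Gaussian measures attain the upper bound. Our main result identifies the optimal lower bound and all the measures attaining it.

\begin{thm}[Optimal lower bound]\label{theo:main}
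If $\mu$ is a spherically symmetric log-concave probability measure on $\R^n$, $n\ge1$, then
\begin{equation}\label{eq:main}
\lambda_1(-\LL_\mu)\ge\frac{n^2}{(n+1)\,m_2},
\end{equation}
with equality if and only if the density of $\mu$ is proportional to $e^{-a\Vert x\Vert}$ for some $a>0$. More precisely,
\begin{equation}\label{eq:stab}
\lambda_1(-\LL_\mu)\ge\frac{n^2}{(n+1)\,m_2}\left(1+\frac{\kappa-1}{2n+3}\right),
\quad\text{where}\quad
\kappa:=\sqrt{\frac{n+1}{n}}\,\frac{m_1}{\sqrt{m_2}}\ge1 .
\end{equation}
\end{thm}

Thus the best factor in the KLS inequality for this class is exactly $1+1/n$. In the plane the numerator $1$ of Theorem \ref{theo:BJM} becomes $4/3$. On the line we get the sharp bound $1/(2m_2)$ for even log-concave measures, to be compared with Bobkov's constant $1/12$, which needs no symmetry \cite{bobkov99}.

Since $n^2/(n+1)=n-1+1/(n+1)$, the range of the product $m_2\lambda_1(-\LL_\mu)$ has length almost $1$, and the second moment alone cannot tell more. Our second result locates the product inside this range when $n$ is large. Consider the explicit quantities
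\begin{equation}\label{eq:delta}
\begin{split}
\tau(r)&:=n\int_0^1\Big(1-\frac{r^2t^2}{m_2}\Big)t^{n-1}e^{V(r)-V(rt)}\,dt,\\
\delta&:=\int_{\R^n}\big(\tau(\Vert x\Vert)-1\big)^2\mu(dx).
\end{split}
\end{equation}
One has $\delta=0$ for Gaussian measures and $\delta=n/(n+1)$ for the extremal measures of Theorem \ref{theo:main}, so that $m_2\lambda_1(-\LL_\mu)=n-\delta$ at both ends of the range.

\begin{thm}[Second term in high dimension]\label{theo:second}
Let $n\ge2$ and $0<R\le+\infty$. Let $\mu$ be a probability measure on $\{\Vert x\Vert<R\}$ with density proportional to $e^{-V(\Vert x\Vert)}$, where $V:[0,R)\to\R$ is continuous and convex, but not necessarily monotone. Then
\[
\left|\sqrt{n-m_2\lambda_1(-\LL_\mu)}-\sqrt{\delta}\,\right|\le\frac{\sqrt{2(n+1)}}{n-1}.
\]
In particular $m_2\lambda_1(-\LL_\mu)=n-\delta+O(n^{-1/2})$, uniformly in $\mu$.
\end{thm}

This determines the spectral gap with a relative error $O(n^{-3/2})$, against $O(n^{-1})$ in Theorem \ref{theo:BJM}.

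The arguments of \cite{bobkov,BJM} apply a Poincar\'e inequality in the radial variable and then in the angular one. We start instead from an exact reduction to the ground state $u$ of a Sturm-Liouville problem. The defect $n-m_2\lambda_1(-\LL_\mu)$ turns out to be the mean square of $ru'/u-1$, and the key step is a pointwise bound on this function which is an identity when $V$ is linear. For such a potential, $-\LL_\mu$ is conjugate to the hydrogen-type operator $-\Delta-a(n-1)/(2\Vert x\Vert)+a^2/4$. The value $a^2n/(n+1)^2$ of its spectral gap is therefore classical, and what we prove is its extremality. Comparison with the Coulomb problem under a convexity-type assumption is familiar from the ordering of energy levels \cite{BGM}, although no result of that theory is used here.

The paper is arranged as follows. Section \ref{sect:prelim} fixes the notation and removes regularity issues. Both theorems are proved in Section \ref{sect:proof} and applied in Section \ref{sect:ex} to the Euclidean ball and to exponential power distributions. In Section \ref{sect:beyond} we relax log-concavity and then spherical symmetry. In particular Theorem \ref{theo:BJM} is extended, with no loss in the constants, to log-concave measures invariant under a product of orthogonal groups.

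\section{Preliminaries}\label{sect:prelim}

\subsection{Spectral gap and radial part}
For a probability measure $\mu$ with a density on $\R^n$, we define $\lambda_1(-\LL_\mu)$ as the largest $\lambda$ such that
\[
\lambda\,\Var_\mu(f)\le\int_{\R^n}\Vert\nabla f\Vert^2d\mu
\]
for all locally Lipschitz $f\in L^2(\mu)$. By truncation and mollification it is enough to consider $f\in\CC_0^\infty(\R^n)$. When the support is a ball, this definition corresponds to Neumann boundary conditions.

We call \emph{admissible} a continuous convex function $V:[0,R)\to\R$, $0<R\le+\infty$, such that $e^{-V}$ is integrable. The spherically symmetric log-concave measures are exactly those with density proportional to $e^{-V(\Vert x\Vert)}\mathbf 1_{\{\Vert x\Vert<R\}}$ for some admissible and \emph{non-decreasing} $V$.

In view of Section \ref{sect:beyond}, we let the dimension of the radial part be a real number $N\ge1$. For admissible $V$, let $\nu$ be the probability measure on $(0,R)$ with density
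\[
p(r)=e^{-U(r)}:=Z^{-1}r^{N-1}e^{-V(r)} .
\]
All its moments $m_j=\int r^jd\nu$, $j\ge0$, are finite. We define $\kappa$, $\tau$ and $\delta=\int(\tau-1)^2d\nu$ as in \eqref{eq:stab} and \eqref{eq:delta}, with $N$ in place of $n$. Equivalently,
\begin{equation}\label{eq:tau}
r\,p(r)\,\tau(r)=N\int_0^r\Big(1-\frac{s^2}{m_2}\Big)p(s)\,ds .
\end{equation}
The right-hand side vanishes at $0$ and $R$, and it increases and then decreases, so $\tau\ge0$.

Let $\Lip$ be the space of Lipschitz functions on $[0,+\infty)$ vanishing at $0$, and set
\[
\QQ(g):=\int\Big(g'^2+\frac{N-1}{r^2}\,g^2\Big)d\nu,\qquad
\gamma=\gamma(\nu):=\inf_{g}\frac{\QQ(g)}{\int g^2d\nu},
\]
the infimum running over the $g\in\Lip$ which are non-zero in $L^2(\nu)$. The choice $g(r)=r$ gives $\gamma\, m_2\le N$.

\subsection{Reduction to regular potentials}
We say that $\nu$ is \emph{regular} if $R<+\infty$ and the admissible potential $V$ is a polynomial.

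\begin{lem}[Approximation]\label{lem:approx}
For every admissible $V$ there are regular measures $\nu_k$, with the same $N$ and with densities $p_k$, such that
\[
\int_0^{+\infty}(1+r^2)\,|p_k-p|\,dr\to0,\qquad\gamma(\nu_k)\to\gamma(\nu),\qquad\delta(\nu_k)\to\delta(\nu),
\]
the last limit holding in $[0,+\infty]$. If $V$ is non-decreasing, so are their potentials.
\end{lem}

\begin{proof}
For $T<R$ let $\nu_T$ be $\nu$ conditioned on $(0,T)$. We first show that the three convergences hold for $\nu_T$ as $T\uparrow R$. The first one is clear, and fixing a test function gives $\limsup\gamma(\nu_T)\le\gamma(\nu)$. Conversely, the Rayleigh quotient of any $g$ for $\nu_T$ is at least $(N-1)/T^2$. Extend $g$ by the constant $g(T)$ beyond $T$. This adds to the numerator at most $(N-1)/T^2$ times what it adds to the denominator, hence $\gamma(\nu)\le\gamma(\nu_T)$.

Next, $m_2(\nu_T)$ increases to $m_2$, so by \eqref{eq:delta} the function $\tau_T$ attached to $\nu_T$ satisfies $0\le\tau_T\le\tau$ on $(0,T)$ and converges pointwise to $\tau$. Thus $\delta(\nu_T)\to\delta(\nu)$, by dominated convergence if $\tau\in L^2(\nu)$ and by Fatou's lemma otherwise.

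Now fix $T$. The Bernstein polynomials of $V$ on $[0,T]$ are convex, are non-decreasing if $V$ is, and converge uniformly to $V$. The ratios of the corresponding densities to that of $\nu_T$ tend uniformly to $1$, and the functions in \eqref{eq:delta} tend uniformly to $\tau_T$. So the three convergences hold again, and a diagonal argument ends the proof.
\end{proof}

\section{Preparation and proof of Theorems \ref{theo:main} and \ref{theo:second}}\label{sect:proof}

We proceed in three steps:
\begin{itemize}
\item[$\circ$] the spectral gap is identified with $\gamma$;
\item[$\circ$] the minimizer defining $\gamma$ is estimated pointwise;
\item[$\circ$] these estimates are integrated against $\nu$.
\end{itemize}

\subsection{Spectral reduction to the radial part}
The first lemma is the one-dimensional case of the usual $L^2$ duality argument based on Bochner's formula.

\begin{lem}\label{lem:bochner}
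Let $\nu$ be regular, let $h$ be continuous on $[0,R]$ with $\int h\,d\nu=0$, and put $g(r):=-p(r)^{-1}\int_0^rhp$. Then
\begin{equation}\label{eq:bochner}
\QQ(g)\le\int h^2d\nu .
\end{equation}
Moreover, for every admissible potential and every Lipschitz function $h$,
\begin{equation}\label{eq:radial}
\gamma\,\Var_\nu(h)\le\int h'^2d\nu .
\end{equation}
\end{lem}

\begin{proof}
We have $g(r)=O(r)$ at $0$, $g(R)=0$ and $g'-U'g=-h$. In particular $g'$ is bounded, so $g$ extends to an element of $\Lip$. Expanding the square,
\begin{equation}\label{eq:bochner2}
h^2p=(g'^2+U''g^2)\,p-(U'g^2p)' .
\end{equation}
The function $U'g^2p$ is $O(r^N)$ at $0$ and vanishes at $R$, while $U''\ge(N-1)/r^2$ by convexity of $V$. Integration gives \eqref{eq:bochner}.

If $h$ is also Lipschitz, then $\int h^2d\nu=-\int h\,(pg)'dr=\int h'g\,d\nu$. Since $\gamma\int g^2d\nu\le\int h^2d\nu$ by \eqref{eq:bochner}, the Cauchy-Schwarz inequality gives \eqref{eq:radial} for regular $\nu$. The general case follows from Lemma \ref{lem:approx}.
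\end{proof}

The next lemma says that the gap is carried by spherical harmonics of degree one. For log-concave measures this is essentially known from the work of Klartag \cite{klartag} and Barthe and Klartag \cite{BK} on the symmetries of the first eigenspace. We include a direct proof.

\begin{lem}[Spectral reduction]\label{lem:reduction}
Let $V$ be admissible, let $\mu$ be the associated measure on $\R^n$, $n\ge1$, and take $N=n$. Then $\lambda_1(-\LL_\mu)=\gamma$.
\end{lem}

\begin{proof}
For $g\in\Lip$, the function $g(\Vert x\Vert)x_1/\Vert x\Vert$ has variance $\frac1n\int g^2d\nu$ and energy $\frac1n\QQ(g)$. Hence $\lambda_1(-\LL_\mu)\le\gamma$.

Conversely, let $f\in\CC_0^\infty(\R^n)$ and let $\sigma$ be the uniform probability measure on $\s^{n-1}$. Set
\[
h(r):=\int f(r\theta)\,\sigma(d\theta),\qquad g(r):=\Big(\int\big(f(r\theta)-h(r)\big)^2\sigma(d\theta)\Big)^{1/2}.
\]
Then $h$ is Lipschitz, $g\in\Lip$ and $\Var_\mu(f)=\Var_\nu(h)+\int g^2d\nu$. By the Cauchy-Schwarz inequality, $g'(r)^2$ is at most the variance under $\sigma$ of the radial derivative $\theta\cdot\nabla f(r\theta)$, whose mean is $h'(r)$. By the Poincar\'e inequality on the sphere, $(n-1)g(r)^2/r^2$ is at most the mean square of the tangential part of $\nabla f(r\theta)$; this is trivial for $n=1$. Therefore, for almost every $r$,
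\begin{equation}\label{eq:split}
h'(r)^2+g'(r)^2+\frac{n-1}{r^2}\,g(r)^2\le\int\Vert\nabla f(r\theta)\Vert^2\sigma(d\theta).
\end{equation}
Integrating against $\nu$ and using \eqref{eq:radial}, we get $\gamma\Var_\mu(f)\le\int\Vert\nabla f\Vert^2d\mu$.
\end{proof}

\subsection{Pointwise estimates for the Sturm-Liouville ground state}

\begin{lem}[Ground state]\label{lem:ground}
Let $\nu$ be regular. Then $\gamma>0$, and there is a smooth function $u$ on $[0,R]$ with $u(0)=0$, $u'>0$ on $[0,R)$, $u'(R)=0$, $\QQ(u)=\gamma\int u^2d\nu$ and
\begin{equation}\label{eq:ode}
(pu')'=\Big(\frac{N-1}{r^2}-\gamma\Big)pu .
\end{equation}
The function $w:=ru'/u$ is smooth and non-negative on $[0,R]$. It satisfies $w(0)=1$, $w(R)=0$ and
\begin{equation}\label{eq:riccati}
(rpw)'=\big(N-\gamma r^2-(w-1)^2\big)\,p .
\end{equation}
\end{lem}

\begin{proof}
Replace $\gamma$ in \eqref{eq:ode} by a parameter $\lambda\ge0$ and write $u=ry$. The equation becomes
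\[
ry''+(N+1-rV')\,y'+(\lambda r-V')\,y=0 .
\]
Since $V$ is a polynomial, the Frobenius method provides an entire solution $y_\lambda$ with $y_\lambda(0)=1$, depending analytically on $\lambda$. Let $u_\lambda:=ry_\lambda$, and let $I$ be the set of $\lambda\ge0$ such that $u_\lambda'>0$ on $[0,R]$. It is open in $[0,+\infty)$. It contains $0$, because $pu_0'$ is non-decreasing as long as $u_0$ is positive. If $u_\lambda>0$ on $(0,R]$, then integrating the derivative of $g^2pu_\lambda'/u_\lambda$ gives, for $g\in\Lip$,
\begin{equation}\label{eq:picone}
\QQ(g)-\lambda\int g^2d\nu=\int\Big(g'-\frac{u_\lambda'}{u_\lambda}\,g\Big)^2d\nu+\frac{g^2pu_\lambda'}{u_\lambda}(R).
\end{equation}
Hence $I\subset[0,\gamma]$, and $\lambda_*:=\sup I$ lies in $(0,\gamma]\setminus I$.

Put $u:=u_{\lambda_*}$. Then $u'(0)=1$, $u'\ge0$, and $u'$ vanishes somewhere in $(0,R]$. The derivative of $pu'$ has the sign of $(N-1)/r^2-\lambda_*$. So the non-negative function $pu'$ is first strictly increasing and then strictly decreasing (one phase may be absent), and it cannot vanish in $(0,R)$. Thus $u'(R)=0$. Taking $g=u$ in \eqref{eq:picone} gives $\QQ(u)=\lambda_*\int u^2d\nu$, whence $\lambda_*=\gamma$. Finally, differentiating $rpw=r^2pu'/u$ gives $(rpw)'=(2w+N-1-\gamma r^2-w^2)p$, which is \eqref{eq:riccati}.
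\end{proof}

Integration of \eqref{eq:riccati} over $(0,R)$ yields the identity announced in the Introduction:
\begin{equation}\label{eq:defect}
N-\gamma\,m_2=\int(w-1)^2d\nu .
\end{equation}
We now come to the key lemma. Convexity of $V$ bounds $w$ from above, and monotonicity bounds it from below.

\begin{lem}[Pointwise estimates]\label{lem:key}
Let $\nu$ be regular and set $c:=\sqrt{\gamma/N}$. Then on $[0,R]$,
\begin{equation}\label{eq:upper}
w(r)-1\le cr .
\end{equation}
If moreover $V$ is non-decreasing, then on $[0,R]$,
\begin{equation}\label{eq:lower}
1-w(r)\le\frac{\gamma r^2}{N+1}\qquad\text{and}\qquad 1-w(r)\le\sqrt{\frac N{N+1}}\;cr .
\end{equation}
\end{lem}

\begin{proof}
Let $\phi(r):=re^{cr}$ and $a:=(N+1)c$. Since $\gamma=Nc^2$,
\[
\phi''+\frac{N-1}{r}\,\phi'-\frac{N-1}{r^2}\,\phi+\gamma\phi=(N+1)c\,(1+cr)e^{cr}=a\phi' .
\]
In other words $\phi$ solves \eqref{eq:ode} for the linear potential of slope $a$. The Wronskian $J:=p\,(\phi'u-\phi u')$ therefore satisfies
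\[
J'=(a-V')\,\phi'u\,p,\qquad J(0)=0,\qquad J(R)=(p\,\phi'u)(R)>0 .
\]
As $V'$ is non-decreasing and $\phi'up>0$, there is $r_*\in[0,R]$ such that $J$ is non-decreasing on $[0,r_*]$ and non-increasing on $[r_*,R]$. Hence $J\ge0$ on $[0,R]$. Since $J=p\,\phi u\,(1+cr-w)/r$, this proves \eqref{eq:upper}.

Assume now $V'\ge0$ and put $v:=1-w\le1$. Using $(rp)'=(N-rV')p$, equation \eqref{eq:riccati} reads
\[
rv'=\gamma r^2+v^2-Nv-rV'w .
\]
There is nothing to prove where $v\le0$. Let $v(r_1)>0$, and let $r_0\ge0$ be the last zero of $v$ before $r_1$. On $(r_0,r_1]$ we have $v^2\le v$ and $V'w\ge0$, so $rv'+(N-1)v\le\gamma r^2$, that is, $(r^{N-1}v)'\le\gamma r^N$. Integrating from $r_0$ to $r_1$,
\[
v(r_1)^2\le v(r_1)\le\frac{\gamma r_1^2}{N+1}=\frac{N}{N+1}\,c^2r_1^2 ,
\]
which contains both parts of \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
For non-decreasing $V$, Lemma \ref{lem:key} gives $(w-1)^2\le\gamma r^2/N$. Then \eqref{eq:defect} becomes $N-\gamma m_2\le\gamma m_2/N$, which is already the bound \eqref{eq:main}. The remainder term comes from the factor $\sqrt{N/(N+1)}$ in \eqref{eq:lower}.

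\begin{prop}\label{prop:1d}
Let $N\ge1$ be real and let $V$ be admissible and non-decreasing. Then
\begin{equation}\label{eq:1d}
\gamma\ge\frac{N^2}{(N+1)\,m_2}\Big(1+\frac{\kappa-1}{2N+3}\Big).
\end{equation}
Moreover $\kappa\ge1$, with equality if and only if $R=+\infty$ and $V$ is affine.
\end{prop}

\begin{proof}
To prove \eqref{eq:1d} we may assume, by Lemma \ref{lem:approx}, that $\nu$ is regular. Set
\[
s:=\frac{(N+1)\gamma m_2}{N^2},\qquad z:=1+cr-w,\qquad\xi:=c^2r^2-(w-1)^2=z\,(cr+w-1).
\]
Lemma \ref{lem:key} gives $z\ge0$ and
\[
cr+w-1\ge\Big(1-\sqrt{\frac N{N+1}}\,\Big)cr\ge\frac{cr}{2(N+1)} .
\]
Consequently
\begin{equation}\label{eq:xi}
0\le crz\le2(N+1)\,\xi .
\end{equation}
Equation \eqref{eq:riccati} can be written $(rpw)'=(N-(N+1)c^2r^2+\xi)\,p$. Integrating it gives $\int\xi\,d\nu=N(s-1)$, and in particular $s\ge1$. From the same equation, the relation $w=1+cr-z$ and the factorization $N-x-(N+1)x^2=(1+x)(N-(N+1)x)$, we obtain
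\[
\frac1p\Big(\frac{rpw}{1+cr}\Big)'=N-(N+1)cr+\frac{\xi}{1+cr}+\frac{crz}{(1+cr)^2}.
\]
The left-hand side has mean zero under $\nu$, so by \eqref{eq:xi},
\[
(N+1)c\,m_1-N\le(2N+3)\int\xi\,d\nu=(2N+3)N(s-1).
\]
Since $(N+1)c\,m_1=N\kappa\sqrt s\ge N\kappa$, we get $\kappa-1\le(2N+3)(s-1)$, which is \eqref{eq:1d}.

The last assertion is a classical moment inequality, see \cite{borell}, and we recall its proof. Here $V$ is any admissible potential. Extend $p$ by $0$ beyond $R$, and let $q$ be the Gamma density with shape $N$ and mean $m_1$, whose second moment is $(N+1)m_1^2/N$. If $p=q$ almost everywhere, then $\kappa=1$. Otherwise, by convexity of $V$, the set $\{p>q\}$ is an interval with endpoints $0\le r_1<r_2\le+\infty$. Since $\int(r-r_1)(p-q)\,dr=0$, the endpoint $r_2$ is finite. Then
\[
m_2-\frac{N+1}{N}\,m_1^2=\int_0^{+\infty}(r-r_1)(r-r_2)(p-q)\,dr<0,
\]
that is, $\kappa>1$.
\end{proof}

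\begin{proof}[Proof of Theorem \ref{theo:main}]
Lemma \ref{lem:reduction} and Proposition \ref{prop:1d} give \eqref{eq:stab} and \eqref{eq:main}. Equality in \eqref{eq:main} forces $\kappa=1$, hence a density proportional to $e^{-a\Vert x\Vert}$. Conversely, for this density $m_2=n(n+1)/a^2$. For $t<a/2$, the Rayleigh quotient of the centered function $x_1e^{t\Vert x\Vert}$ is the mean of $(t+1/r)^2+(n-1)/r^2$ under the Gamma law with shape $n+2$ and rate $a-2t$, namely
\[
t^2+\frac{a(a-2t)}{n+1}.
\]
Letting $t\uparrow a/(n+1)$ gives $\lambda_1(-\LL_\mu)\le a^2n/(n+1)^2=n^2/((n+1)m_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:second}}
The idea is that $\tau$ solves a linear version of \eqref{eq:riccati}, and so can replace $w$ in \eqref{eq:defect}.

\begin{proof}[Proof of Theorem \ref{theo:second}]
By Lemmas \ref{lem:reduction} and \ref{lem:approx}, it suffices to treat a regular $\nu$ with $N=n\ge2$. By \eqref{eq:radial} and the Cauchy-Schwarz inequality,
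\[
\gamma\int u^2d\nu=\QQ(u)\ge\gamma\,\Var_\nu(u)+\frac{n-1}{m_2}\Big(\int u\,d\nu\Big)^2 .
\]
This recovers the bound $\gamma m_2\ge n-1$ of \cite{BJM}, so $D:=n-\gamma m_2$ belongs to $[0,1]$.

Let $S:=r^2/m_2$ and $h:=(w-1)^2-DS$. By \eqref{eq:defect}, $h$ has mean zero. Subtracting the derivative of \eqref{eq:tau} from \eqref{eq:riccati} gives $(rp\,(w-\tau))'=-hp$. Thus $r(w-\tau)$ is the function $g$ of Lemma \ref{lem:bochner}, and \eqref{eq:bochner} implies
\[
(n-1)\int(w-\tau)^2d\nu\le\int h^2d\nu .
\]
Since $0\le w\le1+cr$ and $c^2\le1/m_2$, both $(w-1)^2$ and $DS$ lie between $0$ and $\max(1,S)$. Hence $h^2\le1+S^2$, and \eqref{eq:radial} applied to $S$ on $[0,R]$ gives
\[
\int h^2d\nu\le2+\Var_\nu(S)\le2+\frac4{\gamma m_2}\le\frac{2(n+1)}{n-1}.
\]
Finally $\sqrt D$ and $\sqrt\delta$ are the norms of $w-1$ and $\tau-1$ in $L^2(\nu)$, so the triangle inequality gives the stated bound. As $D\le1$, it follows that $|D-\delta|=O(n^{-1/2})$ with a universal constant.
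\end{proof}

\section{Examples}\label{sect:ex}

\subsection{The Euclidean unit ball}
Let $V=0$, $R=1$ and $n\ge3$. The Neumann gap of the ball has a classical description through Bessel functions, and we use this example only to test the sharpness of Theorem \ref{theo:main}. Taking $r=1$ in \eqref{eq:lower} on the one hand, and $g=\min(kr,1)$ with $k\to+\infty$ on the other, we find
\[
n+1\le\lambda_1(-\Delta)\le\frac{n(n-1)}{n-2}=n+1+\frac2{n-2}.
\]
Here $m_q=n/(n+q)$, and two conclusions follow.

$\circ$ The remainder in \eqref{eq:stab} has the right order. Indeed the ratio of the two sides of \eqref{eq:main} is at most $1+3/(n^2-4)$, whereas $\kappa-1=\sqrt{(n+2)/(n+1)}-1\sim1/(2n)$. So the coefficient $1/(2n+3)$ cannot be raised above $(6+o(1))/n$.

$\circ$ No fixed moment of order $q>2$ makes the exponential density extremal in all dimensions. Indeed, as $n\to+\infty$, the scale invariant quantity $m_q^{2/q}\lambda_1$ equals $n-1+o(1)$ for the ball and $n+q-3+o(1)$ for the density $e^{-\Vert x\Vert}$.

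\subsection{Exponential power distributions}
Let $V(r)=r^\alpha/\alpha$ with $\alpha\ge1$. It is shown in \cite{BJM} that the spectral gap is equivalent to $n^{1-2/\alpha}$ for large $n$. We obtain the next term.

\begin{cor}[Exponential power distributions]
For $\alpha\ge1$ and $n\ge1$,
\[
\lambda_1(-\LL_\mu)\ge\frac{n^2\,\Gamma(n/\alpha)}{(n+1)\,\alpha^{2/\alpha}\,\Gamma((n+2)/\alpha)},
\]
with equality if and only if $\alpha=1$. For fixed $\alpha$ and $n\to+\infty$,
\[
\lambda_1(-\LL_\mu)=n^{1-2/\alpha}\Big(1+\frac{2(\alpha-2)}{\alpha^2\,n}+O(n^{-3/2})\Big).
\]
\end{cor}

\begin{proof}
The first statement is Theorem \ref{theo:main}. For the second, put $b:=2/\alpha\in(0,2]$ and $Y:=r^\alpha/n$. Under $\nu$, the variable $Y$ has the Gamma law with shape $n/\alpha$ and mean $1$. Thus $\int(Y-1)^4d\nu=O(n^{-2})$ and, by Stirling's formula,
\[
M:=\int Y^bd\nu=n^{-b}m_2=1+\frac{b-1}{n}+O(n^{-2}).
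\]
Since $(rp)'=(n-r^\alpha)p$, the function $g:=r(\tau-b)$ satisfies $(pg)'=-hp$, where
\[
h:=n\Big(\frac{Y^b}{M}-1-b(Y-1)\Big).
\]
We have $|y^b-1-b(y-1)|\le C_b(y-1)^2$ for $y\ge0$, hence $\int h^2d\nu=O(1)$.

The identity \eqref{eq:bochner2} holds on $(0,+\infty)$. Its boundary terms vanish, because $g=O(r)$ at $0$ and $g=p^{-1}\int_r^{+\infty}hp$ has polynomial growth at infinity. So \eqref{eq:bochner} is valid and gives $\int(\tau-b)^2d\nu=O(1/n)$. Therefore $\delta=(b-1)^2+O(n^{-1/2})$, and Theorem \ref{theo:second} yields
\[
\lambda_1(-\LL_\mu)=\frac{n-(b-1)^2+O(n^{-1/2})}{n^bM}=n^{1-b}\Big(1-\frac{b(b-1)}{n}+O(n^{-3/2})\Big).\qedhere
\]
\end{proof}

\section{Beyond log-concavity and spherical symmetry}\label{sect:beyond}

\subsection{Convex potentials which are not monotone}
The proof of Theorem \ref{theo:BJM} in \cite{BJM} uses only the convexity of $V$ on the half-line, so it also covers measures which are not log-concave on $\R^n$. In this larger class the numerator $n-1$ is optimal. To see it, take $V(r)=k(r-1)^2$ and $g=\min(2r,1)$. As $k\to+\infty$, both $m_2$ and $\int g^2d\nu$ tend to $1$ while $\QQ(g)\to n-1$. Hence log-concavity cannot be dropped from Theorem \ref{theo:main}. Theorem \ref{theo:second}, on the contrary, applies to the whole of this larger class.

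\subsection{A sharp weighted Poincar\'e inequality}
Measures with sub-exponential tails have no spectral gap, but they satisfy weighted Poincar\'e inequalities. Such inequalities were derived in \cite{CGGR} from Bobkov's theorem, through the change of variable $t=r^\alpha$. Since Proposition \ref{prop:1d} allows a real dimension, the same change of variable now gives the optimal constant.

\begin{thm}[Sub-exponential case]\label{theo:weight}
Let $n\ge2$ and $0<\alpha\le1$. Let $V$ be admissible and non-decreasing, and let $\mu$ have density proportional to $e^{-V(\Vert x\Vert^\alpha)}$ on $\{\Vert x\Vert^\alpha<R\}$. Then for all $f\in\CC_0^\infty(\R^n)$,
\[
\frac{\alpha\,n^2}{(n+\alpha)\int\Vert x\Vert^{2\alpha}\mu(dx)}\;\Var_\mu(f)\le\int_{\R^n}\Vert x\Vert^{2-2\alpha}\,\Vert\nabla f\Vert^2d\mu .
\]
For the density proportional to $e^{-\Vert x\Vert^\alpha/\alpha}$, the constant on the left equals $\alpha n/(n+\alpha)^2$ and is the best possible.
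\end{thm}

\begin{proof}
The law of $t=\Vert x\Vert^\alpha$ is the measure $\nu$ with potential $V$ and $N=n/\alpha$. With $h$ and $g$ as in the proof of Lemma \ref{lem:reduction}, the functions $H(t):=h(t^{1/\alpha})$ and $G(t):=g(t^{1/\alpha})$ are Lipschitz, $G(0)=0$, and $\Var_\mu(f)=\Var_\nu(H)+\int G^2d\nu$. Multiplying \eqref{eq:split} by $r^{2-2\alpha}$ and integrating,
\[
\int\Vert x\Vert^{2-2\alpha}\Vert\nabla f\Vert^2d\mu\ge\int\Big(\alpha^2H'^2+\alpha^2G'^2+\frac{n-1}{t^2}\,G^2\Big)d\nu .
\]
Now $n-1-\alpha^2(N-1)=(1-\alpha)(n-1-\alpha)\ge0$. By \eqref{eq:radial} and the definition of $\gamma$, the right-hand side is thus at least $\alpha^2\gamma\Var_\mu(f)$, and Proposition \ref{prop:1d} gives the inequality.

For the optimality, let $V(t)=at$ on $[0,+\infty)$, $c:=a/(N+1)$ and $F(t):=(ct-1)e^{ct}$. One checks that
\[
F''+\Big(\frac{N-1}{t}-a\Big)F'=-Nc^2F .
\]
As $2c<a$, both $F$ and $F'$ belong to $L^2(\nu)$, and integration by parts gives $\int F\,d\nu=0$ and $\int F'^2d\nu=Nc^2\int F^2d\nu$. Approximate $F$ in $W^{1,2}(\nu)$ by smooth functions $F_k$ which are constant near $0$ and vanish near infinity. The functions $F_k(\Vert x\Vert^\alpha)$ show that the constant cannot exceed $\alpha^2Nc^2$. This is the constant of the theorem, and it equals $\alpha n/(n+\alpha)^2$ for $a=1/\alpha$.
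\end{proof}

\subsection{Spherical symmetry by blocks}
We finally write $\R^n=\R^{n_1}\times\cdots\times\R^{n_k}$ and $x=(x^1,\dots,x^k)$, and consider densities depending only on $\Vert x^1\Vert,\dots,\Vert x^k\Vert$. No independence between the blocks is assumed.

\begin{thm}[Block symmetric case]\label{theo:block}
Let $\mu$ be a log-concave probability measure on $\R^n$, invariant under $O(n_1)\times\cdots\times O(n_k)$, where all $n_i\ge2$. With $M_i:=\int\Vert x^i\Vert^2\mu(dx)$, we have
\[
\min_{1\le i\le k}\frac{n_i-1}{M_i}\le\lambda_1(-\LL_\mu)\le\min_{1\le i\le k}\frac{n_i}{M_i}.
\]
\end{thm}

For $k=1$ this is Theorem \ref{theo:BJM}. If the covariance is the identity, we get $\lambda_1(-\LL_\mu)\ge1-1/\min_in_i\ge1/2$, however many blocks there are. This applies for instance to uniform measures on bounded convex Reinhardt domains of $\mathbb C^k$. Such measures are unconditional, so a dimension-free bound also follows from \cite{MZ}, with a much larger constant. Our proof combines the use of symmetries of eigenfunctions from \cite{klartag,BC,BK} with a harmonic mean argument in the spirit of Veysseire \cite{veysseire}.

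\begin{proof}
Linear functions give the upper bound. For the lower bound, convolve $\mu$ with a centered Gaussian of covariance $\varepsilon I$, multiply the density by $e^{-\varepsilon\Vert x\Vert^2/2}$ and normalize. The resulting measures have the same symmetries and converge weakly to $\mu$, together with their moments, as $\varepsilon\to0$. So we may assume that $\mu$ is one of them. Its potential is then smooth, with Hessian between two positive multiples of the identity, and we use two known facts about such measures.

$\circ$ The number $\lambda:=\lambda_1(-\LL_\mu)$ is an eigenvalue, and the eigenfunctions are smooth with all derivatives of polynomial growth \cite[Section 2]{BKL}.

$\circ$ Every non-zero eigenfunction $f$ for $\lambda$ satisfies $\int\nabla f\,d\mu\ne0$; see \cite{klartag} and \cite[Section 2.4]{BK}.

Fix such an $f$, and choose a block $i$ with $\int\nabla_{x^i}f\,d\mu\ne0$. Let $P$ denote the average over the action of $O(n_i)$, which commutes with $\LL_\mu$. Since $Pf$ is even in $x^i$, we have $f\ne Pf$. Thus $F:=f-Pf$ is a non-zero eigenfunction for $\lambda$, and $PF=0$. The function $g:=(P(F^2))^{1/2}$ is locally Lipschitz. As for \eqref{eq:split}, we apply the Cauchy-Schwarz inequality to the derivatives in $\Vert x^i\Vert$ and in the other blocks, and the Poincar\'e inequality of $\s^{n_i-1}$ to the remaining ones. This gives, almost everywhere,
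\[
\Vert\nabla g\Vert^2+\frac{n_i-1}{\Vert x^i\Vert^2}\,g^2\le P\big(\Vert\nabla F\Vert^2\big).
\]
We integrate, then use the Poincar\'e inequality of $\mu$ for the first term and the Cauchy-Schwarz inequality for the second:
\[
\lambda\,\Var_\mu(g)+\frac{n_i-1}{M_i}\Big(\int g\,d\mu\Big)^2\le\int\Vert\nabla F\Vert^2d\mu=\lambda\int g^2d\mu .
\]
Since $\int g\,d\mu>0$, this means $\lambda\ge(n_i-1)/M_i$.
\end{proof}

We do not know whether $n_i-1$ can be replaced by $n_i^2/(n_i+1)$ when $k\ge2$. Products of the extremal measures of Theorem \ref{theo:main} show that nothing better is possible.

\end{document}
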